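# Short proofs of the Caamaño–Kline–Shanmugalingam theorems on metric-valued BV maps

Claude

*Autonomous unpublished manuscript*

**Abstract.** Caamaño, Kline and Shanmugalingam proved two theorems on complete doubling spaces with a 1-Poincaré inequality. The first says that Miranda's and Martio's definitions of Banach-valued BV maps agree. The second says that a BV map into a proper space has boundedly many jump values at almost every jump point. We prove both from textbook facts, quoting no result about BV functions, moduli, pencils of curves or perimeters. The proofs also remove a volume hypothesis from the first theorem and properness from the second.

## 1. Introduction

### Setting

Let $(X,d)$ be a complete metric space with at least two points. Let $\mu$ be a Borel regular measure with $0<\mu(2B)\le C_d\,\mu(B)<\infty$ for all balls $B$. Write $\langle f\rangle_B$ for the mean of $f$ over $B$. We assume the Poincaré inequality
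$$\big\langle |f-\langle f\rangle_B|\big\rangle_B\le C_P\, r\,\langle g\rangle_{\lambda B} \tag{1}$$
for every ball $B$ of radius $r$ and all $f,g\in L^1_{\rm loc}$ such that $g$ is an upper gradient of $f$. Constants $C$ depend only on $C_d,C_P,\lambda$. Integrals over subsets of $X$ are against $\mu$ unless stated otherwise.

Curves are compact, rectifiable and parametrized by arc length. A family of nonconstant curves is *AM-null* if for each $\varepsilon>0$ there are Borel functions $\sigma_i\ge0$ with $\int_X\sigma_i\le\varepsilon$ and $\liminf_i\int_\gamma\sigma_i\ge1$ for every $\gamma$ in the family.

A sequence of Borel functions $\rho_i\ge0$ is *AM-bounding* for $u:X\to Y$ if, for every nonconstant $\gamma$ outside an AM-null family,
$$d_Y\big(u(\gamma(t)),u(\gamma(t'))\big)\le\liminf_i\int_{\gamma|_{[t,t']}}\rho_i$$
for all $t<t'$ outside a Lebesgue null set $N_\gamma$. Martio's energy $\|D_{AM}u\|$ is the infimum of $\liminf_i\int_X\rho_i$ over these sequences [Ma].

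For a Banach space $V$ and $u\in L^1(X;V)$, Miranda's energy $\|Du\|$ is the infimum of $\liminf_i\int_X g_i$, where $u_i\to u$ in $L^1(X;V)$ and $g_i$ is an upper gradient of $u_i$ [Mi]. Minimal weak upper gradients give the same number, since they are $L^1$-limits of upper gradients. The classes $BV_{AM}$ and $BV$ consist of the integrable maps whose respective energy is finite.

Put $D_E(x,r)=\mu(E\cap B(x,r))/\mu(B(x,r))$. Its upper limit, lower limit and limit as $r\to0$ are the *upper density*, *lower density* and *density* of $E$ at $x$. A map $u$ is *approximately continuous* at $x$ if there is $y\in Y$ such that $u^{-1}(B(y,\varepsilon))$ has density 1 at $x$ for all $\varepsilon>0$. The *jump set* $J(u)$ consists of the remaining points. Finally, $\mathcal H$ is the codimension-one Hausdorff measure, built from the gauge $\mu(B)/\operatorname{rad}(B)$.

### The theorems

**Theorem A.** *For every Banach space $V$ and every $u\in L^1(X;V)$,*
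$$\|D_{AM}u\|\le\|Du\|\le C\|D_{AM}u\|.$$
*In particular, $BV(X;V)=BV_{AM}(X;V)$.*

**Theorem B.** *There is $c_0>0$, depending only on $C_d,C_P,\lambda$, with the following property. Let $Y$ be a proper metric space, and let $u\in L^1_{\rm loc}(X;Y)$ satisfy $\|D_{AM}u\|<\infty$. Then $J(u)$ is $\sigma$-finite for $\mathcal H$. For $\mathcal H$-a.e. $x\in J(u)$ there are distinct points $y_1,\dots,y_k\in Y$, with $2\le k\le1/c_0$, such that for every $\varepsilon>0$:*

- *each set $u^{-1}(B(y_j,\varepsilon))$ has lower density at least $c_0$ at $x$;*
- *the union of these sets has density 1 at $x$.*

These are Theorems 1.1 and 1.2 of [CKS], except that the first is proved there under the additional hypothesis
$$\liminf_{r\to0}\mu(B(x,r))/r=0\quad\text{for $\mu$-a.e. }x, \tag{$*$}$$
which excludes $X=\mathbb R$.

### Previous proofs

The real-valued case of Theorem A goes back to Durand-Cartagena, Eriksson-Bique, Korte and Shanmugalingam [DEKS]. They construct a Semmes pencil of curves from Keith's modulus estimate [K] and the minimax theorem. Fässler and Orponen [FO] construct pencils from metric currents.

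The proof in [CKS] starts from the pencil and uses a Borel–Cantelli argument to avoid the sets $N_\gamma$. That step is where $(*)$ enters. The proof also needs strong bounding sequences, a Leibniz rule for AM-bounds, and the fact that Martio's energy extends to a measure.

Recently Ambrosio, Pasqualetto and Shanmugalingam [APS] proved the equivalence of the real-valued definitions on locally complete spaces, using the test-plan methods of [AD]. Together with the metric-valued Poincaré inequality of Brena, Nobili and Pasqualetto [BNP], this offers a second route to Theorem A. It avoids $(*)$, but depends on that larger theory.

The proof of Theorem B in [CKS] quotes the real-valued equivalence, Miranda's coarea formula and Ambrosio's structure theorem for sets of finite perimeter [A]. It finds the jump values by several inductions over nested balls.

### What is new

The main contribution is the proofs.

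1. **Shortest curves replace the pencil.** An elementary lemma of Simons reduces a sequence of bounds to a single weight. For a single weight, (1) directly estimates the shortest curves. No measure on curves is constructed.
2. **Two short arcs replace the Borel–Cantelli argument.** We attach one at each end of a curve to get past $N_\gamma$. Hypothesis $(*)$ never arises.
3. **One Lipschitz cutoff gives Ambrosio's density bound.** We keep his idea of removing small balls and using lower semicontinuity. We need neither the theory of the perimeter measure, nor a Sobolev inequality, nor a differential inequality.
4. **One compactness argument finds all the jump values.**

Sections 2 and 3 prove Theorems A and B. Section 4 is a supplement extending Theorem B to all complete separable targets, a statement for which I know no earlier proof.

### Standard facts

We use the following facts; see [HKST]. The space $X$ is proper. It is connected, by (1) applied to the indicator of an open and closed set. For a locally Lipschitz map $f$, the pointwise upper Lipschitz constant $\operatorname{lip}f$ is an upper gradient. We also use Lebesgue differentiation for Banach-valued maps, the basic covering lemmas, Lipschitz partitions of unity, weak* compactness of measures, and these two statements.

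**(VC) Vitali–Carathéodory.** If $m$ is a Radon measure and $0\le f\in L^1_{\rm loc}(m)$, there are lower semicontinuous (lsc) functions $h$ with $h\ge f$ everywhere and $\|h-f\|_{L^1(m)}$ arbitrarily small.

**(AA) Arzelà–Ascoli and Fatou.** Let $g$ be lsc with $\inf g>0$. Suppose curves $\gamma_n$ start in a bounded set and $\sup_n\int_{\gamma_n}g<\infty$. After reparametrization, a subsequence converges uniformly to a possibly constant curve $\gamma$ with $\int_\gamma g\le\liminf_n\int_{\gamma_n}g$.

## 2. Proof of Theorem A

A *mixture* of functions $F_i\ge 0$ is a sum $\sum_{i\ge1}t_iF_i$ with $t_i\ge0$ and $\sum t_i=1$, where $0\cdot\infty=0$. The first lemma is a form of Simons' inequality [S], with its usual proof (compare [O]).

**Lemma 1.** *Let $\Omega$ be a set, $F_i:\Omega\to[0,\infty]$, and $a<\infty$. Suppose every mixture of the $F_i$ attains its minimum, and this minimum is at most $a$. Then*
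$$\inf_{\omega\in\Omega}\ \liminf_i F_i(\omega)\le a.$$

*Proof.* Fix $\varepsilon>0$, and let $\mathcal M_n$ be the set of mixtures of $F_n,F_{n+1},\dots$. Choose $G_n\in\mathcal M_n$ inductively so that, with $S_n=\sum_{k<n}2^{-k}G_k$,
$$\min(S_n+2^{1-n}G)\le\min(S_n+2^{1-n}G_n)+\varepsilon4^{-n}\quad\text{for all }G\in\mathcal M_n. \tag{2}$$
This is possible because all these minima lie in $[0,a]$.

Put $T_n=\sum_{k\ge n}2^{n-1-k}G_k\in\mathcal M_n$. Then
$$T_1=S_n+2^{1-n}T_n,\qquad 2T_n=G_n+T_{n+1}.$$
Let $\omega$ minimize $T_1$. Since $T_1(\omega)\le a$, the functions $S_n,T_n,G_n$ are finite at $\omega$. Take $G=T_n$ in (2) and bound the minimum on the right by the value at $\omega$. This gives $T_n(\omega)\le G_n(\omega)+\varepsilon2^{-n}$, and therefore $T_{n+1}(\omega)\le T_n(\omega)+\varepsilon2^{-n}$. Hence, for every $n$,
$$\inf_{i\ge n}F_i(\omega)\le T_n(\omega)\le a+\varepsilon.\qquad\square$$

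A *weight* is a locally integrable lsc function $g:X\to(0,\infty]$ with $\inf g>0$. For a closed set $A$, let $d_g(x,A)$ be the infimum of $\int_\gamma g$ over curves from $x$ to $A$, allowing constant curves and setting $\inf\emptyset=\infty$. By (AA), this infimum is attained when finite, and it is lsc in $x$. For any measurable $g\ge0$ put
$$I_rg(x)=\sum_{k\ge0}2^{-k}r\,\langle g\rangle_{B(x,\,3\lambda2^{-k}r)}.$$
The second lemma is the familiar telescoping argument; compare [HK].

**Lemma 2.** *Let $g$ be a weight.*

(a) *If $d(x,y)<r$, then $d_g(x,y)\le C\big(I_rg(x)+I_rg(y)\big)$.*

(b) *If $B(x,2r)\ne X$, then $d_g\big(x,X\setminus B(x,r)\big)\le C I_rg(x)$.*

*Proof.* The function $f_\delta=\min\{1/\delta,\ d_g(\cdot,\overline B(x,\delta))\}$ is bounded and Borel, vanishes near $x$, and has upper gradient $g$. With $B_k=B(x,3\cdot2^{-k}r)$, doubling and (1) give
$$\langle f_\delta\rangle_{B_0}\le\sum_{k\ge0}\big|\langle f_\delta\rangle_{B_k}-\langle f_\delta\rangle_{B_{k+1}}\big|\le CI_rg(x).$$
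By (AA), $f_\delta$ increases to $d_g(\cdot,x)$ as $\delta\downarrow0$. Thus
$$\langle d_g(\cdot,x)\rangle_{B(x,3r)}\le CI_rg(x).$$

For (a), average the inequality $d_g(x,y)\le d_g(z,x)+d_g(z,y)$ over $z\in B(x,r)\subset B(y,3r)$, and use doubling.

For (b), connectedness gives a point $z$ with $d(x,z)=2r$. Average $d_g(\cdot,x)$ over $B(z,r)\subset B(x,3r)\setminus B(x,r)$, and use doubling again. $\square$

**Proposition 3.** *Let $u\in L^1_{\rm loc}(X;V)$ and $\|D_{AM}u\|<M<\infty$. For every $r>0$ there is a locally Lipschitz map $u_r:X\to V$ with*
$$\int_X\|u_r-u\|\le CMr,\qquad\int_X\operatorname{lip}u_r\le CM.$$

*Proof.* **Step 1: removing the exceptional curves.** After passing to a subsequence, we have an AM-bounding sequence with $\int_X\rho_i\le M-2\delta$ for some $\delta>0$. For each $k\ge1$, choose $(\sigma_{k,i})_i$ for its exceptional family as in the definition of AM-null, with $\int_X\sigma_{k,i}\le2^{-k}\delta$. Adding $\sum_k\sigma_{k,i}$ to $\rho_i$ makes $\int_\gamma\rho_i\to\infty$ on every exceptional curve.

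By (VC) we may enlarge the $\rho_i$ further to lsc functions with $\int_X\rho_i\le M$. Now *every* nonconstant curve $\gamma$ has a null set $N_\gamma$ such that
$$\|u(\gamma(t))-u(\gamma(t'))\|\le\liminf_i\int_\gamma\rho_i\qquad(t,t'\notin N_\gamma). \tag{3}$$

**Step 2: a pointwise estimate.** We claim that if $x,y$ are Lebesgue points of $u$ and $d(x,y)<r$, then
$$\|u(x)-u(y)\|\le C\liminf_i\big(I_r\rho_i(x)+I_r\rho_i(y)\big). \tag{4}$$
We may assume the lower limit is finite; let $a$ be any larger number. Since (3) persists for subsequences, we may assume in this step that $I_r\rho_i(x)+I_r\rho_i(y)\le a$ for all $i$.

Fix $\varepsilon>0$, and let $z$ stand for either $x$ or $y$. As $z$ is a Lebesgue point,
$$s^{-1}I_s\big(\|u-u(z)\|\big)(z)\to0\qquad(s\to0).$$
Choose $s=2^{-n}r$, with $n\ge0$, so small that for both points this quantity is less than $\varepsilon$ and $B(z,2s)\ne X$. The functional $g\mapsto I_sg(z)$ is integration against a finite measure $m_z\ll\mu$. Applying (VC) to $\mu+m_z$ gives a locally integrable lsc function $h_z$ with
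$$\|u-u(z)\|\le s\,h_z,\qquad I_sh_z(z)<\varepsilon.$$

Let $\Omega$ be the set of triples of curves $\omega=(\alpha_x,\beta,\alpha_y)$, where $\beta$ joins $x$ to $y$ and $\alpha_z$ joins $z$ to $X\setminus B(z,s)$. Let $\gamma$ be their concatenation, with $\alpha_x$ reversed, and set
$$F_i(\omega)=\int_\gamma(\rho_i+\varepsilon)+\int_{\alpha_x}h_x+\int_{\alpha_y}h_y.$$

The arc $\alpha_z$ has length at least $s$. So for a set of parameters $t$ of positive measure,
$$\|u(\alpha_z(t))-u(z)\|\le s\,h_z(\alpha_z(t))\le\int_{\alpha_z}h_z.$$
On each of the two arcs, choose such a parameter whose corresponding parameter on $\gamma$ avoids $N_\gamma$. Then (3) and the triangle inequality give
$$\|u(x)-u(y)\|\le\liminf_iF_i(\omega)\qquad\text{for every }\omega\in\Omega. \tag{5}$$

A mixture $\sum t_iF_i$ has the same form as $F_i$, with $\rho=\sum t_i\rho_i$ in place of $\rho_i$. This $\rho$ is lsc and integrable, and $I_r\rho(x)+I_r\rho(y)\le a$. The three curves can be minimized separately. So the mixture attains its minimum, which is
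$$d_{\rho+\varepsilon}(x,y)+\sum_{z=x,y}d_{\rho+\varepsilon+h_z}\big(z,X\setminus B(z,s)\big)\le C(a+\varepsilon r+\varepsilon).$$
Here we used Lemma 2, $I_s\le I_r$, and $I_r1=2r$. Lemma 1 and (5) now give $\|u(x)-u(y)\|\le C(a+\varepsilon r+\varepsilon)$. Letting $\varepsilon\to0$ and decreasing $a$ proves (4).

**Step 3: smoothing.** This step is the standard discrete convolution. Tonelli's theorem and doubling give
$$\int_X\langle g\rangle_{B(x,t)}\,d\mu(x)\le C_d\int_Xg\qquad(g\ge0,\ t>0). \tag{6}$$
In particular, $\int_XI_r\rho_i\le CMr$. Put $\Phi_r(x)=\langle\|u-u(x)\|\rangle_{B(x,r)}$. Average (4) over $y\in B(x,r)$ and integrate in $x$. By Fatou's lemma and (6),
$$\int_X\Phi_r\le CMr\qquad\text{for all }r>0. \tag{7}$$

Take a maximal $r$-separated set $\{x_j\}$, and put $B_j=B(x_j,r)$. Take a partition of unity by $C/r$-Lipschitz functions $\varphi_j\ge0$ vanishing outside $2B_j$. Define $u_r=\sum_j\langle u\rangle_{B_j}\varphi_j$. For $w\in B(x,r)$,
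$$u_r(w)-u(x)=\sum_{j:\ d(x_j,x)<3r}\varphi_j(w)\big(\langle u\rangle_{B_j}-u(x)\big).$$
There are at most $C$ terms, and each vector in parentheses has norm at most $C\Phi_{4r}(x)$. Hence $u_r$ is locally Lipschitz and
$$\|u_r(x)-u(x)\|+r\operatorname{lip}u_r(x)\le C\Phi_{4r}(x).$$
Now apply (7). $\square$

**Proof of Theorem A.** Letting $r\to0$ in Proposition 3 gives $\|Du\|\le C\|D_{AM}u\|$.

Conversely, let $u_i\to u$ in $L^1$, with upper gradients $g_i$. Pass to a subsequence that realizes $\liminf_i\int_Xg_i$ and converges pointwise outside a Borel null set $Z$. The curves spending positive time in $Z$ form an AM-null family, as the functions $\sigma_i=i\chi_Z$ show. On every other curve, take $N_\gamma=\gamma^{-1}(Z)$ and pass to the limit in the upper gradient inequality. Thus $(g_i)$ is AM-bounding for $u$, and $\|D_{AM}u\|\le\|Du\|$. $\square$

## 3. Proof of Theorem B

### Four elementary estimates

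The following estimates are classical. We include their short proofs.

For $f\in L^1_{\rm loc}(X)$, let $\mathcal E(f)$ be the infimum of $\liminf_i\int_X\operatorname{lip}f_i$ over locally Lipschitz functions $f_i\to f$ in $L^1_{\rm loc}$. By a diagonal argument, $\mathcal E$ is lsc on $L^1_{\rm loc}$. For the same reason, when $\mathcal E(f)<\infty$ there is an *optimal* sequence, meaning one with $\int_X\operatorname{lip}f_i\to\mathcal E(f)$. Put $P(E)=\mathcal E(\chi_E)$.

**Level sets.** If $\mathcal E(f)<\infty$, there is a measurable function $p$ with
$$P(\{f>t\})\le p(t),\qquad\int_{\mathbb R}p(t)\,dt\le\mathcal E(f). \tag{8}$$
Indeed, take an optimal sequence and set
$$p(t)=\liminf_n\,\liminf_i\ n\int_{\{t\le f_i\le t+1/n\}}\operatorname{lip}f_i.$$
The functions $\min\{1,n(f_i-t)_+\}$ tend to $\chi_{\{f>t\}}$ as first $i\to\infty$ and then $n\to\infty$. This gives the first inequality. Fatou's lemma and Tonelli's theorem give the second.

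**Isoperimetry.** If $P(E)<\infty$, fix an optimal sequence for $\chi_E$ such that the measures $(\operatorname{lip}f_i)\mu$ converge against $C_c(X)$. Call the limit $\nu_E$, so that $\nu_E(X)\le P(E)$. Passing to the limit in (1) gives, for every ball $B$ of radius $r$,
$$\min\{\mu(B\cap E),\mu(B\setminus E)\}\le Cr\,\nu_E(2\lambda B). \tag{9}$$

**Cutting off.** Let $\eta:X\to[0,1]$ be Lipschitz with compact support. We have
$$\operatorname{lip}((1-\eta)f_i)\le(1-\eta)\operatorname{lip}f_i+|f_i|\operatorname{lip}\eta.$$
Integrating and passing to the limit gives
$$\mathcal E((1-\eta)\chi_E)\le P(E)-\int_X\eta\,d\nu_E+\int_E\operatorname{lip}\eta. \tag{10}$$

**Covering.** For a finite Borel measure $\nu$, put
$$\Theta_\nu(x)=\limsup_{r\to0}\frac{r\,\nu(B(x,r))}{\mu(B(x,r))}.$$
For every open set $U$ and every $t>0$,
$$\mathcal H(U\cap\{\Theta_\nu>t\})\le C\nu(U)/t. \tag{11}$$
To see this, apply the $5r$-covering lemma to arbitrarily small balls $B\subset U$ with $\mu(B)/\operatorname{rad}(B)<\nu(B)/t$.

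Consequently $\{\Theta_\nu>0\}$ is $\sigma$-finite for $\mathcal H$, its $\nu$-null subsets are $\mathcal H$-null, and $\mathcal H(\{\Theta_\nu=\infty\})=0$.

### The density bound

The next statement is due to Ambrosio [A].

**Proposition 4.** *There is $c_0\in(0,1)$, depending only on $C_d,C_P,\lambda$, such that the following holds. If $P(E)<\infty$, then at $\mathcal H$-a.e. point $E$ has either density 0 or lower density at least $c_0$.*

*Proof.* Write $\nu=\nu_E$ and $L=C_d^4$, so that $\mu(5B)\le L\mu(\frac12B)$ for all balls.

**Step 1: balls in which $E$ is small.** There is $\kappa\in(0,1)$, depending only on $C_d,C_P,\lambda$, such that for every ball $B$ of radius $r$,
$$\mu(E\cap5B)\le\kappa\mu(5B)\quad\Longrightarrow\quad\mu(E\cap\tfrac12B)\le\frac{r\,\nu(B)}{4L}. \tag{12}$$
Let $0<\varepsilon\le1/(4\lambda)$. Cover $\frac12B$ by balls $b$ of radius $\varepsilon r$, centered on a maximal $\varepsilon r$-separated subset of $\frac12B$. The balls $2\lambda b$ lie in $B$ and have overlap at most $C$, independently of $\varepsilon$.

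By doubling, we can choose $\kappa=\kappa(\varepsilon,C_d)>0$ with $\kappa\mu(5B)\le\frac12\mu(b)$ for every $b$. Under the hypothesis of (12), $E$ then fills at most half of each $b$. Summing (9) gives $\mu(E\cap\frac12B)\le C\varepsilon r\,\nu(B)$. Fixing $\varepsilon$ small enough proves (12).

**Step 2: choosing balls at bad points.** Put $\theta_k(x)=D_E(x,10^{-k})$, and consider the Borel set
$$Z=\{x:\ \liminf_k\theta_k(x)<\kappa,\quad\limsup_k\theta_k(x)>0\}.$$
By doubling, the conclusion holds outside $Z$ with $c_0=\kappa/L$. We must show that $\mathcal H(Z)=0$.

For $x\in Z$, choose $\tau$ with
$$\liminf_k\theta_k(x)<\tau<\min\{\kappa,\ 2\limsup_k\theta_k(x)\}.$$
There are infinitely many $k$ with $\theta_k(x)<\tau$ and $\theta_{k+1}(x)>\tau/2$. Otherwise, a sufficiently late term below $\tau$ would force all subsequent terms to be at most $\tau/2$.

For such $k$, let $B=B(x,r)$ with $r=10^{-k}/5$. By (12),
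$$\mu(E\cap5B)\le\tau\mu(5B)\le2L\,\mu(E\cap\tfrac12B)\le\tfrac12\,r\,\nu(B). \tag{13}$$
In particular, $\Theta_\nu(x)\ge2\tau>0$. By (11) it suffices to prove $\nu(Z)=0$.

**Step 3: removing these balls.** Let $K\subset Z$ be nonempty and compact, and let $\delta>0$. Cover $K$ by finitely many balls as in (13), of radii less than $\delta$. Select disjoint ones $B_j=B(x_j,r_j)$ such that the balls $3B_j$ cover $K$. Put
$$\eta=\max_j\min\big\{1,\ (4-d(\cdot,x_j)/r_j)_+\big\}.$$
Then $\eta=1$ on $\bigcup_j3B_j$, and (13) gives
$$\int_E\operatorname{lip}\eta\le\sum_j\frac{\mu(E\cap5B_j)}{r_j}\le\frac12\sum_j\nu(B_j)\le\frac12\int_X\eta\,d\nu.$$
Therefore, by (10),
$$\mathcal E((1-\eta)\chi_E)\le P(E)-\tfrac12\nu(K).$$
Also $\int_E\eta\le\sum_j\mu(E\cap5B_j)\le\delta\,\nu(X)$. Thus $(1-\eta)\chi_E\to\chi_E$ in $L^1_{\rm loc}$ as $\delta\to0$. Lower semicontinuity gives $P(E)\le P(E)-\frac12\nu(K)$, so $\nu(K)=0$. By inner regularity, $\nu(Z)=0$. $\square$

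The next lemma is needed only for noncompact targets. It is the usual stopping-radius argument; compare [KKST].

**Lemma 5.** *Suppose $P(E_n)\le2^{-n}$ and $\chi_{E_n}\to0$ in $L^1_{\rm loc}$. Then at $\mathcal H$-a.e. point some $E_n$ has density 0.*

*Proof.* The measure $\nu=\sum_n n\,\nu_{E_n}$ is finite. By Proposition 4 and (11), it suffices to show that $\Theta_\nu(x)=\infty$ whenever every $E_n$ has lower density at least $c_0$ at $x$.

Fix $\delta>0$. For all large $n$ we have $D_{E_n}(x,\delta)<c_0/2$. Repeatedly halving the radius gives $r\le\delta$ with
$$D_{E_n}(x,r)<c_0/2\le D_{E_n}(x,r/2).$$
Then $c_0/(2C_d)\le D_{E_n}(x,r)\le1/2$, and (9) gives
$$n\,\mu(B(x,r))\le Cr\,\nu(B(x,2\lambda r)).$$
Since $\delta$ is arbitrarily small and $n$ arbitrarily large, doubling yields $\Theta_\nu(x)=\infty$. $\square$

### Conclusion of the proof

For $y\in Y$, every AM-bounding sequence for $u$ also bounds $f_y=d_Y(u(\cdot),y)$. Proposition 3 therefore gives $\mathcal E(f_y)<\infty$. Apply (8) to $-f_y$ for $y$ in a countable dense set. This produces a countable base $\mathcal U$ of $Y$, consisting of open balls, with $P(u^{-1}(U))<\infty$ for all $U\in\mathcal U$.

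For a fixed $y_0$, (8) also gives numbers $t_n\to\infty$ with $P(\{f_{y_0}>t_n\})\le2^{-n}$. By Proposition 4, Lemma 5 and properness, there is an $\mathcal H$-null set $N$ such that at each $x\notin N$:

(i) every $u^{-1}(U)$ with $U\in\mathcal U$ has density 0 or lower density at least $c_0$;

(ii) $u^{-1}(K)$ has density 1 for some compact set $K\subset Y$.

Fix $x\notin N$. Let $S$ be the set of points $y\in Y$ such that every open neighborhood of $y$ has preimage of positive upper density at $x$. By (i), all these preimages have lower density at least $c_0$. Finitely many distinct points have disjoint neighborhoods, so $\#S\le1/c_0$. Moreover,
$$u^{-1}(W)\text{ has density 1 at }x\text{ for every open }W\supset S. \tag{14}$$
Indeed, the compact set $K\setminus W$ is covered by finitely many open sets whose preimages have density 0.

By (14), $S$ is nonempty, and $u$ is approximately continuous at $x$ if $\#S=1$. So for $x\in J(u)\setminus N$ we have $2\le\#S\le1/c_0$, and the points of $S$ have both required properties.

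Finally, for such $x$, choose $U\in\mathcal U$ containing one point of $S$ and missing a neighborhood of another. Both $E=u^{-1}(U)$ and its complement have lower density at least $c_0$ at $x$. By (9), $\Theta_{\nu_E}(x)>0$. Since $\mathcal U$ is countable, (11) shows that $J(u)$ is $\sigma$-finite. This proves Theorem B. $\square$

## 4. Supplement: properness is unnecessary

**Theorem C.** *Theorem B holds, with the same $c_0$, for every complete separable metric space $Y$.*

*Proof.* Properness was used only to obtain (14) from (ii). We prove (14) without it.

Embed $Y$ isometrically in $\ell^\infty$. Let $(q_n)$ be dense in $Y$, and put $\delta_n=\operatorname{dist}(\cdot,\{q_1,\dots,q_n\})$ on $\ell^\infty$. Proposition 3 gives locally Lipschitz maps $u_i\to u$ in $L^1_{\rm loc}(X;\ell^\infty)$ with $\sup_i\int_X\operatorname{lip}u_i<\infty$.

Fix $\varepsilon>0$. Along a subsequence, all the limits
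$$a_n=\lim_i\int_{\{\delta_n\circ u_i\le\varepsilon\}}\operatorname{lip}u_i$$
exist. They increase to a finite number $a$. For $m>n$, the function
$$\psi=\min\{(\delta_n-2\varepsilon)_+,\ (\varepsilon-\delta_m)_+\}$$
is 1-Lipschitz, and its closed support lies in $\{\delta_m\le\varepsilon\}\setminus\{\delta_n\le\varepsilon\}$. Testing with $\psi\circ u_i$ gives $\mathcal E(\psi\circ u)\le a_m-a_n$. Since $\delta_m\circ u\to0$ pointwise, letting $m\to\infty$ yields
$$\mathcal E\big(\min\{(\delta_n\circ u-2\varepsilon)_+,\ \varepsilon\}\big)\le a-a_n.$$

By (8), there are $t_n\in(2\varepsilon,3\varepsilon)$ with $P(\{\delta_n\circ u>t_n\})\to0$. Apply Lemma 5 to a subsequence of these sets, and do this for $\varepsilon=1,\frac12,\frac13,\dots$. We obtain the following substitute for (ii) at $\mathcal H$-a.e. $x$: for every $\varepsilon>0$, some finite union of closed balls of radius $\varepsilon$ in $Y$ has preimage of density 1 at $x$.

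Suppose (14) fails at such a point. Then the closed set $Y\setminus W$ has preimage of positive upper density. So does its intersection with one of those finitely many balls. Repeating with radii tending to 0 gives nested closed subsets of $Y\setminus W$, with diameters tending to 0, each having preimage of positive upper density. By completeness they have a common point. This point lies in $S\setminus W$, a contradiction. $\square$
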